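\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Linear and Exponential Step Bounds for\\ Seysen's Lattice Reduction Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seysen's algorithm reduces a lattice basis together with its dual basis. We show that it does not run in polynomial time, even in fixed dimension. In every dimension $n\geq10$ there are integer bases with $L$-bit entries on which it needs $2^{\Omega(L)}$ steps under every pivot rule. An exponential bound persists, in a larger fixed dimension, if a step may transform any bounded number of basis vectors at once. In contrast, for $n\leq5$ the greedy pivot rule stops after $O(L)$ steps. We also determine when the output is nearly orthogonal: the bases at which the algorithm stops have bounded orthogonality defect if and only if $n\leq5$.
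\end{abstract}

\begingroup
\small\textbf{Keywords:} lattice basis reduction, Seysen's algorithm, worst-case complexity, local search, conference matrices
\endgroup

\section{Introduction}\label{sec:intro}

Lattice basis reduction is a basic tool in computational number theory, cryptanalysis and digital communications. Most reduction methods, including the LLL algorithm \cite{LLL82}, shorten the vectors of a basis through its Gram--Schmidt orthogonalization. H{\aa}stad and Lagarias \cite{HL90} studied bases which are short together with their dual bases. Seysen \cite{Sey93} improved their existence bound and proposed an algorithm for finding such bases. It decreases the quantity
\[
S(B)=\sum_{i=1}^n|b_i|^2|c_i|^2,
\]
where $c_1,\ldots,c_n$ is the dual basis, by adding the best integer multiple of one basis vector to another until no such step helps.

The algorithm is simple and works well in moderate dimension. LaMacchia \cite{LaM91} investigated it experimentally and compared lazy and greedy choices of the next step. He observed that it stalls at poor bases in higher dimension, and he tried steps involving three or four vectors as a remedy. The algorithm was later adopted for data detection in multi-antenna systems \cite{SMH07,WSJM11}, where the orthogonality defect of the output governs the error rate.

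Its theory is much less developed. The planar case is analyzed in \cite{ZAM10}, and inequalities between $S$ and the orthogonality defect are given in \cite{Maz10}. To the best of our knowledge, it has remained open for $n\geq3$ whether the number of steps is polynomial in the input length, and in which dimensions the output has bounded defect. The difficulty is that a step need not decrease $S$ by a fixed fraction.

For other algorithms this difficulty can be overcome by considering many steps together. Akhavi \cite{Akh03} showed that LLL with the optimal Lov\'asz parameter is polynomial in every fixed dimension. Nguyen and Stehl\'e \cite{NS09}, following Semaev \cite{Sem01}, analyzed a greedy reduction algorithm up to dimension four. These are the closest earlier results, and they might suggest that Seysen's algorithm is polynomial in fixed dimension as well.

The main purpose of this paper is to show that it is not. We construct bases in dimension ten on which all available steps together amount to coordinate descent for an ill-conditioned quadratic form in four variables. The slow zigzag of coordinate descent is classical. The work lies in disabling all the other steps, some of which would remove the ill-conditioning at once. For this we use a six-dimensional basis that is arbitrarily far from orthogonal but admits no step. It comes from the conference matrix of order six \cite{vLS66}, and the unimodular matrices involved are known as inflation matrices of icosahedral quasicrystals \cite{Els85}.

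We also show that no such basis exists in dimension five or less. In these dimensions the greedy rule contracts $S$ until it is bounded. After that, individual steps may gain almost nothing, but only boundedly many steps can have a gain of any given order of magnitude. This gives a linear bound on the number of steps. For the dimensions $6\leq n\leq9$ we settle the quality of the output, but not the running time.

The paper is organized as follows. Section~\ref{sec:prel} fixes notation and derives the basic inequalities, and Section~\ref{sec:prob} defines the algorithm and states the problem. Section~\ref{sec:low} treats the quality of the output and the low dimensions. The lower bounds are in Section~\ref{sec:lower}: dimension ten in Section~\ref{subsec:ten}, and larger moves in Section~\ref{subsec:block}. Section~\ref{sec:example} gives a numerical illustration. A covering lemma is proved in the appendix.

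\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm, $I$ for an identity matrix and $e_i$ for the unit vectors. A \emph{basis} is an invertible real $n\times n$ matrix $B$ with columns $b_1,\ldots,b_n$, where $n\geq2$. It generates the lattice $B\Z^n$. An integer basis has \emph{length at most $L$} if its entries are at most $2^L$ in absolute value. The dimension is always fixed, and implied constants may depend on it.

\subsection{Dual bases and Seysen's measure}

The \emph{dual basis} $c_1,\ldots,c_n$ consists of the columns of $B^{-\top}$. The two Gram matrices are $G=B^\top B$ and $G^*=G^{-1}$. We put
\[
w_i:=|b_i||c_i|\geq1,\qquad S(B):=\sum_{i=1}^nw_i^2 .
\]
Hadamard's inequality, applied to $B$ and to $B^{-\top}$, gives
\begin{equation}\label{eq:defect}
\max_iw_i\ \leq\ \frac{|b_1|\cdots|b_n|}{|\det B|}\ \leq\ w_1\cdots w_n .
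\end{equation}
The middle term is the \emph{orthogonality defect}. So in fixed dimension a bound on $S$ is equivalent to a bound on the defect.

\subsection{Elementary steps}

For $i\neq j$ define
\begin{equation}\label{eq:x}
x_{ij}:=\frac12\left(\frac{G^*_{ij}}{G^*_{jj}}-\frac{G_{ij}}{G_{ii}}\right),\qquad m_{ij}:=|b_i||c_j|,\qquad y_{ij}:=2m_{ij}x_{ij}.
\end{equation}
The numbers $x_{ij}$ do not change when $B$ is multiplied by a scalar, and
\begin{equation}\label{eq:duality}
x_{ij}(B^{-\top})=-x_{ji}(B).
\end{equation}
Replacing $b_j$ by $b_j+\lambda b_i$ replaces $c_i$ by $c_i-\lambda c_j$ and leaves all other vectors unchanged. Expanding the two affected terms of $S$ shows that $S$ decreases by
\begin{equation}\label{eq:gain}
2m_{ij}^2\left(x_{ij}^2-(x_{ij}-\lambda)^2\right).
\end{equation}
We denote by $\gamma(B)\geq0$ the maximum of \eqref{eq:gain} over all $i\neq j$ and $\lambda\in\Z$.

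\begin{lemma}\label{lem:basic}
Let $B$ be a basis and $i\neq j$. Then
\begin{equation}\label{eq:basic}
-4G_{ij}G^*_{ij}\ \leq\ y_{ij}^2\ \leq\ m_{ij}^2+2\gamma(B),
\end{equation}
and
\begin{equation}\label{eq:basic2}
-4G_{ij}G^*_{ij}\ \leq\ \min\{y_{ij}^2,y_{ji}^2\}\ \leq\ w_iw_j+2\gamma(B).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:basic} follows from $(a-b)^2\geq-4ab$ and $m_{ij}^2=G_{ii}G^*_{jj}$. For the second, take $\lambda$ nearest to $x_{ij}$. Then \eqref{eq:gain} is at least $2m_{ij}^2(x_{ij}^2-\frac14)=\frac12(y_{ij}^2-m_{ij}^2)$. Finally, $m_{ij}m_{ji}=w_iw_j$, so one of $m_{ij}^2$ and $m_{ji}^2$ is at most $w_iw_j$. This gives \eqref{eq:basic2}.
\end{proof}

\section{Problem statement}\label{sec:prob}

By \eqref{eq:gain}, an integer multiple of $b_i$ can be added to $b_j$ with a strict decrease of $S$ exactly when $|x_{ij}|>\frac12$.

\begin{definition}\label{def:alg}
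A pair $(i,j)$ with $i\neq j$ is \emph{active} if $|x_{ij}|>\frac12$. A \emph{step} at an active pair replaces $b_j$ by $b_j+\lambda b_i$, where $\lambda$ is an integer nearest to $x_{ij}$. Its \emph{gain} is the resulting decrease of $S$. A basis without active pairs is \emph{reduced}. \emph{Seysen's algorithm} performs steps until the basis is reduced. A \emph{pivot rule} is any way of choosing the next active pair, and a rule is \emph{greedy} if it always achieves the gain $\gamma(B)$.
\end{definition}

Reduced bases are called $S_2$-reduced in \cite{Sey93,LaM91}.

\begin{remark}\label{rem:size}
Let $B$ be an integer basis of length at most $L$. Then $1\leq|\det B|\leq2^{O(L)}$, and $S(B)\leq2^{O(L)}$ by \eqref{eq:defect}. The vectors $(\det B)c_i$ are nonzero and integral, so every gain is a positive multiple of $(\det B)^{-2}$. Hence the algorithm stops after at most $2^{O(L)}$ steps. Moreover, $|b_i|=w_i/|c_i|\leq\sqrt{S(B)}\,|\det B|$ throughout the run, so each step costs time polynomial in $L$.
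\end{remark}

Two questions arise for each dimension $n$.
\begin{enumerate}
\item[(Q1)] Is $S$ bounded on the set of all reduced bases?
\item[(Q2)] Is there a pivot rule for which the number of steps is polynomial in $L$?
\end{enumerate}
We will also consider the following relaxation of a step.

\begin{definition}\label{def:block}
Let $k\geq2$. A \emph{$k$-move} replaces at most $k$ of the basis vectors by another basis of the sublattice they generate. It is \emph{improving} if it decreases $S$ strictly. A basis without improving $k$-moves is \emph{$k$-reduced}.
\end{definition}

\section{Reduction Theorems in Low Dimension}\label{sec:low}

We begin with a decrease estimate for bases that are far from orthogonal.

\begin{proposition}\label{prop:decrease}
Let $n\leq5$. There are $R,\eta>0$ such that $\gamma(B)\geq\eta S(B)$ for every basis with $S(B)>R$.
\end{proposition}

\begin{proof}
The diagonal of the identity $GG^*=I$ and \eqref{eq:basic2} give
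\begin{equation}\label{eq:row}
w_i^2-1=-\sum_{k\neq i}G_{ik}G^*_{ik}\leq\frac14\sum_{k\neq i}\bigl(w_iw_k+2\gamma(B)\bigr).
\end{equation}
Let $g_{ik}$ be the cosine of the angle between $b_i$ and $b_k$, and $g^*_{ik}$ that of the angle between $c_i$ and $c_k$. Then
\[
G_{ik}G^*_{ik}=g_{ik}g^*_{ik}w_iw_k,\qquad y_{ik}=g^*_{ik}w_i-g_{ik}w_k .
\]

Suppose that the assertion is false. Then there is a sequence of bases along which $w:=\max_iw_i\to\infty$ and $\gamma/w^2\to0$. After passing to a subsequence, all cosines converge and $w_i/w\to\omega_i\in[0,1]$. We keep the same symbols for the limiting cosines.

Choose $i$ with $\omega_i=1$ and divide \eqref{eq:row} by $w^2$. In the limit,
\[
1\leq\frac14\sum_{k\neq i}\omega_k\leq\frac{n-1}4 .
\]
Thus $n=5$ and $\omega_k=1$ for all $k$. Now \eqref{eq:basic2} yields
\[
-4g_{ik}g^*_{ik}\leq(g^*_{ik}-g_{ik})^2\leq1\qquad(i\neq k),
\]
while the equality in \eqref{eq:row} yields $-\sum_{k\neq i}g_{ik}g^*_{ik}=1$ for every $i$. This sum has four terms, so both inequalities are equalities. It follows that $g^*_{ik}=-g_{ik}\in\{-\frac12,\frac12\}$ for all $i\neq k$.

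Finally, divide the identity $(GG^*)_{12}=0$ by $|b_1||c_2|w$ and pass to the limit:
\[
0=g^*_{12}+g_{12}+\sum_{k=3}^5g_{1k}g^*_{k2}.
\]
The first two terms cancel, and each of the other three is $\pm\frac14$. This is a contradiction.
\end{proof}

In dimension six the argument breaks down because of the symmetric conference matrix
\begin{equation}\label{eq:Q}
Q:=\begin{pmatrix}
0&1&1&1&1&1\\
1&0&1&-1&-1&1\\
1&1&0&1&-1&-1\\
1&-1&1&0&1&-1\\
1&-1&-1&1&0&1\\
1&1&-1&-1&1&0
\end{pmatrix},\qquad Q^2=5I .
\end{equation}
Let $p,q$ be positive integers with $p^2-5q^2=1$. The powers $p+q\sqrt5=(9+4\sqrt5)^t$ provide infinitely many solutions, and consecutive values of $p$ differ by a factor less than $18$. Put
\begin{equation}\label{eq:F}
F:=pI+qQ,\qquad w:=p^2+5q^2=2p^2-1,\qquad\rho:=\frac{2pq}{w}\leq\frac1{\sqrt5}.
\end{equation}
Then $F$ is symmetric, $F^{-1}=pI-qQ$, and
\begin{equation}\label{eq:Fgram}
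F^2=w(I+\rho Q),\qquad F^{-2}=w(I-\rho Q).
\end{equation}
Note that $\rho\to1/\sqrt5$ as $p\to\infty$. We can now answer (Q1).

\begin{theorem}\label{theo:quality}
The measure $S$ is bounded on the reduced bases of dimension $n$ if and only if $n\leq5$. For $n\leq4$ every reduced basis satisfies $S(B)\leq4n/(5-n)$. For $n\geq6$ the measure is unbounded already on the reduced bases of the lattice $\Z^n$.
\end{theorem}

\begin{proof}
A reduced basis has $\gamma(B)=0$, so Proposition~\ref{prop:decrease} gives boundedness for $n\leq5$. If $w_i$ is maximal, then \eqref{eq:row} gives $w_i^2-1\leq\frac{n-1}4w_i^2$. This is the stated bound for $n\leq4$.

The matrices $F$ and $F^{-1}$ are integral, so $F$ is a basis of $\Z^6$. By \eqref{eq:Fgram} it satisfies $x_{ij}=-\rho Q_{ij}$, and $\rho<\frac12$. Hence $F$ is reduced, while $S(F)=6w^2$ is arbitrarily large. For $n>6$ take $\diag(F,I)$, for which all additional $x_{ij}$ vanish.
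\end{proof}

Proposition~\ref{prop:decrease} says nothing once $S$ is bounded, and the number of bases of a lattice with bounded $S$ can still be exponential in $L$. In this final phase we count steps according to the size of their gain. The following result holds in every dimension. Its proof uses a covering lemma from the appendix.

\begin{proposition}\label{prop:final}
For every $n$ and $R$ there is an $M$ with the following property. For each $\eps>0$, a greedy run that starts at a basis with $S(B)\leq R$ contains at most $M$ steps with gain in $(\eps/2,\eps]$.
\end{proposition}

\begin{proof}
Each such step starts at a basis $B'$ of the same lattice with $S(B')\leq R$ and $\gamma(B')\leq\eps$. By Lemma~\ref{lem:cover}, the corresponding values $S(B')$ lie in $M_0$ intervals of length $\eps$, where $M_0$ depends only on $n$ and $R$. Since $S$ decreases along the run, any two of these values differ by more than $\eps/2$. So each interval contains at most two of them, and we may take $M=2M_0$.
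\end{proof}

\begin{theorem}\label{theo:greedy}
Let $n\leq5$. On an integer basis of length at most $L$, Seysen's algorithm with a greedy rule stops after $O(L)$ steps. In particular, it runs in polynomial time.
\end{theorem}

\begin{proof}
Take $R$ and $\eta$ from Proposition~\ref{prop:decrease}. As long as $S>R$, each step multiplies $S$ by at most $1-\eta$. By Remark~\ref{rem:size} this lasts for $O(L)$ steps. All later gains lie between $(\det B)^{-2}$ and $R$. This range is covered by $O(L)$ intervals of the form $(\eps/2,\eps]$, and Proposition~\ref{prop:final} applies to each of them.
\end{proof}

The second half of this proof does not need $n\leq5$. An LLL-reduced basis is computable in polynomial time and has orthogonality defect at most $2^{n(n-1)/4}$ \cite{LLL82}. Together with \eqref{eq:defect} this gives the following.

\begin{corollary}\label{cor:LLL}
In every fixed dimension, LLL reduction followed by Seysen's algorithm with a greedy rule computes a reduced basis with bounded $S$ in polynomial time.
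\end{corollary}

In the next section we show that the preprocessing cannot be omitted.

\section{Exponential Lower Bounds}\label{sec:lower}

This section has two parts. Section~\ref{subsec:ten} answers (Q2) negatively for $n\geq10$. Section~\ref{subsec:block} shows that the $k$-moves of Definition~\ref{def:block} do not restore a polynomial bound.

\subsection{Seysen's algorithm in dimension ten}\label{subsec:ten}

\begin{theorem}\label{theo:ten}
There is a constant $c>0$ such that, for every $n\geq10$ and every sufficiently large $L$, some integer basis of dimension $n$ and length at most $L$ requires at least $c\,2^{2L/5}$ steps of Seysen's algorithm under every pivot rule.
\end{theorem}

By Remark~\ref{rem:size}, the worst-case number of steps is therefore $2^{\Theta(L)}$.

Let us describe the construction first. The indices are split into consecutive blocks $\cI,\cK,\cJ$ of sizes $2,6,2$. The two basis vectors of $\cI$ are almost opposite, and so are the two dual vectors of $\cJ$. This makes the steps from $\cI$ to $\cJ$ zigzag. Ordinarily a step inside $\cI$ or $\cJ$ would end the zigzag. The block $\cK$ carries the matrix $F$ and is coupled to the other two blocks so as to prevent such steps.

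Let $p,q,F,w$ be as in \eqref{eq:F}, and put
\[
N:=\lfloor\sqrt p\rfloor,\qquad
A:=\frac2{3p}\begin{pmatrix}N&-N\\1&1\end{pmatrix},\qquad
r:=\begin{pmatrix}1\\-1\end{pmatrix},\qquad
u:=\frac3{10}(0,1,1,1,1,1)^\top .
\]
For a real $2\times2$ matrix $W$ let
\[
X:=\tfrac9{40}rr^\top+W,\qquad X^*:=\tfrac9{40}rr^\top-W,
\]
and define
\begin{equation}\label{eq:BW}
B(W):=\begin{pmatrix}
A&Aru^\top&AX\\
0&F&Fur^\top\\
0&0&A^{-\top}
\end{pmatrix}.
\end{equation}
Since $u^\top u=\frac9{20}$, block multiplication confirms that
\begin{equation}\label{eq:BWdual}
B(W)^{-\top}=\begin{pmatrix}
A^{-\top}&0&0\\
-F^{-1}ur^\top&F^{-1}&0\\
A(X^*)^\top&-Aru^\top&A
\end{pmatrix}.
\end{equation}
We label the indices within each block starting from $1$.

\begin{lemma}\label{lem:inactive}
Let $p$ be sufficiently large, and let all entries of $W$ lie in $[0,N^2]$. Then every active pair of $B(W)$ belongs to $\cI\times\cJ$.
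\end{lemma}

\begin{proof}
All limits below are for $p\to\infty$ and are uniform in $W$. We have $\|A\|=O(p^{-1/2})$, $\|X\|+\|X^*\|=O(p)$ and $w\sim2p^2$. The columns of $A^{-\top}$ are $\frac{3p}4(\pm1/N,1)^\top$, so each entry of $w^{-1}A^{-1}A^{-\top}$ tends to $\frac9{32}$.

Put $\bar Q:=Q/\sqrt5$. From $Qu=\frac32e_1$ we obtain
\[
v:=(I-\bar Q)u=\tfrac3{10}(-\sqrt5,1,1,1,1,1)^\top,\qquad u^\top v=\tfrac9{20}.
\]
Let $i,i'\in\cI$, $k,k'\in\cK$ and $j\in\cJ$. Then \eqref{eq:Fgram}, \eqref{eq:BW} and \eqref{eq:BWdual} give
\begin{align*}
G_{ii'}/G_{ii}&\to r_ir_{i'},&
G_{ik}/G_{ii}&\to2r_iu_k,&
G_{kk'}/w&\to(I+\bar Q)_{kk'},\\
G^*_{ii'}/w&\to\tfrac9{32}+\tfrac9{20}r_ir_{i'},&
G^*_{ik}/w&\to-r_iv_k,&
G^*_{kk'}/w&\to(I-\bar Q)_{kk'}.
\end{align*}
In particular, $G^*_{ii}/w\to\frac{117}{160}$. Moreover, the ratios $|b_i|/|b_k|$, $|b_i|/|b_j|$ and $|c_j|/|c_i|$ tend to zero. Substituting into \eqref{eq:x}, we find for $i\neq i'$ and $k\neq k'$
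\begin{align*}
|x_{kk'}|&\to\tfrac1{\sqrt5},\\
|x_{ii'}|&\to\tfrac12\left(1+\tfrac{160}{117}\left(\tfrac9{32}-\tfrac9{20}\right)\right)=\tfrac5{13},\\
|x_{ik}|&\to\tfrac12|v_k+2u_k|\leq\tfrac9{20},\\
|x_{ki}|&\to\tfrac{80}{117}|v_k|\leq\tfrac{8\sqrt5}{39},\\
|x_{ji}|&\to0 .
\end{align*}
All five bounds are less than $\frac12$.

It remains to treat $\cJ\times\cJ$, $\cJ\times\cK$ and $\cK\times\cJ$. Reverse the order of the block rows and block columns in \eqref{eq:BWdual}. The result has the form \eqref{eq:BW}, with $(Q,u,X)$ replaced by $(-Q,-u,(X^*)^\top)$ and with $\cJ$ in the role of $\cI$. The bounds above are unaffected by these sign changes, and they use only that $X$ and $X^*$ are $O(p)$. So they also hold for the dual basis, and \eqref{eq:duality} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ten}]
Let first $n=10$. The matrix $A^\top A$ is a positive multiple of
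\[
H:=\begin{pmatrix}1&-h\\-h&1\end{pmatrix},\qquad h:=\frac{N^2-1}{N^2+1}.
\]
For $(i,j)\in\cI\times\cJ$, equations \eqref{eq:BW} and \eqref{eq:BWdual} give $G_{ij}/G_{ii}=(HX)_{ij}$ and $G^*_{ij}/G^*_{jj}=(X^*H)_{ij}$. Since $H$ commutes with $rr^\top$,
\begin{equation}\label{eq:core}
x_{ij}=-\tfrac12(HW+WH)_{ij}=-W_{ij}+\tfrac h2\left(W_{i'j}+W_{ij'}\right),
\end{equation}
where $i'$ and $j'$ denote the other index of the respective block. A step at $(i,j)$ adds an integer to $W_{ij}$ and changes nothing else in \eqref{eq:BW}. The new value of $W_{ij}$ lies within $\frac12$ of $\frac h2(W_{i'j}+W_{ij'})$.

Start the algorithm at $B(W)$ with all entries of $W$ equal to $N^2$. We claim that after $t\leq N^2/4$ steps the basis is still of the form \eqref{eq:BW}, that all entries of $W$ lie in
\begin{equation}\label{eq:range}
\left[N^2-\tfrac52t,\ N^2\right]\subset\left[\tfrac38N^2,\ N^2\right],
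\end{equation}
and that the basis is not reduced.

Suppose that \eqref{eq:range} holds after $t$ steps. At a largest entry of $W$, equation \eqref{eq:core} gives
\[
x_{ij}\leq-(1-h)W_{ij}\leq-\frac{2}{N^2+1}\cdot\frac38N^2<-\frac12 .
\]
So the basis is not reduced. By Lemma~\ref{lem:inactive}, the next step is at a pair in $\cI\times\cJ$, whichever rule is used. Since $1\leq(1-h)N^2<2$, the updated entry is at most $hN^2+\frac12\leq N^2$ and at least
\[
h\left(N^2-\tfrac52t\right)-\tfrac12\geq N^2-\tfrac52(t+1).
\]
The claim follows by induction. Thus every run has more than $N^2/4\geq p/8$ steps.

Multiplication by $120pN$ turns the initial basis into an integer basis with entries $O(p^{5/2})$, and it does not affect the numbers $x_{ij}$. Consecutive admissible values of $p$ have bounded ratio, so for each large $L$ we can choose $p$ of order $2^{2L/5}$. For $n>10$ append an identity block. The new vectors stay orthogonal to all others in both the basis and its dual, so they are never part of an active pair.
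\end{proof}

\subsection{Moves involving several vectors}\label{subsec:block}

The next result covers every local search for $S$ that transforms a bounded number of basis vectors at a time. The moves need not be optimal, and they may be chosen with unlimited look-ahead.

\begin{theorem}\label{theo:block}
For every $k\geq2$ there are a dimension $n_k$ and a constant $c_k>0$ with the following property. For all sufficiently large $L$ there is an integer basis of dimension $n_k$ and length at most $L$ from which every sequence of improving $k$-moves to a $k$-reduced basis has at least $c_k2^{L/4}$ moves.
\end{theorem}

\begin{proof}
Choose $s$ so large that $\delta:=2k\,2^{-s}$ satisfies $\delta\leq\frac12$ and
\begin{equation}\label{eq:delta}
k\left(\frac{(1+\delta)^2}{(1-\delta)^2}-1\right)<1 .
\end{equation}
Let $H_s$ be the symmetric Sylvester--Hadamard matrix of order $4^s$. Put
\[
P:=2^{-s}\begin{pmatrix}0&H_s\\H_s&0\end{pmatrix},\qquad m:=2\cdot4^s .
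\]
Then $P$ is a symmetric $m\times m$ matrix with zero diagonal and $P^2=I$. Its principal submatrices of order at most $k$ have operator norm at most $\delta/2$.

For a large integer $N$ put
\[
\theta:=1-\frac1N,\qquad\tau:=N^{-3},\qquad E:=I+\theta P,\qquad\sigma:=\frac{2\theta}{1+\theta^2}.
\]
Then $\frac1{2N^2}\leq1-\sigma\leq\frac1{N^2}$. With $\alpha:=1+\theta^2$ and $\beta:=\alpha/(1-\theta^2)^2$ we have
\[
E^2=\alpha(I+\sigma P),\qquad E^{-2}=\beta(I-\sigma P).
\]
In dimension $n_k:=2m$, with index blocks $\cI$ and $\cJ$ of size $m$, consider
\[
B(X):=\begin{pmatrix}\tau E&\tau EX\\0&E\end{pmatrix},\qquad
B(X)^{-\top}=\begin{pmatrix}\tau^{-1}E^{-1}&0\\-E^{-1}X^\top&E^{-1}\end{pmatrix}.
\]
A direct computation gives
\begin{equation}\label{eq:Sf}
S(B(X))=\alpha\beta\left(2m+\tau^2f(X)\right),
\end{equation}
where
\[
f(X):=\tr\left(X^\top\mathcal AX\right),\qquad\mathcal AX:=(I+\sigma P)X+X(I-\sigma P).
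\]
The operator $\mathcal A$ is self-adjoint, and $f(X)\geq2(1-\sigma)\|X\|^2$. Equality holds for
\[
X_0:=\frac m{1-\sigma}(I-P)e_1e_1^\top(I+P),\qquad\|X_0\|=\frac{2m}{1-\sigma}\leq4mN^2 .
\]
In particular, $f(X)\leq f(X_0)$ implies $\|X\|\leq\|X_0\|$. We start at $B(X_0)$.

\emph{Form of an improving move.} Let $\|X\|\leq\|X_0\|$, and consider an improving move of $B(X)$ on an index set $T$ with $|T|\leq k$. We show that, up to signs and order, the result is $B(X+Z)$ with an integer matrix $Z$ supported on $(T\cap\cI)\times(T\cap\cJ)$.

Divide the vectors $b_i$, $b_j$, $c_i$, $c_j$, for $i\in\cI$ and $j\in\cJ$, by $\tau\sqrt\alpha$, $\sqrt\alpha$, $\sqrt\beta/\tau$, $\sqrt\beta$, respectively. The two Gram matrices become $I\pm\sigma\diag(P,P)+O(\tau\|X\|)$, and $\tau\|X\|=O(1/N)$. For large $N$, their restrictions to $T$ therefore have eigenvalues in $[1-\delta,1+\delta]$.

Write a new basis vector and its dual vector as $b'=\sum_{a\in T}\xi_ab_a$ and $c'=\sum_{a\in T}\zeta_ac_a$. The vectors $\xi,\zeta$ are integral with $\xi^\top\zeta=1$, and
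\[
|b'|^2|c'|^2\geq(1-\delta)^2\alpha\beta\,\pi,\qquad
\pi:=\left(\tau^2|\xi_\cI|^2+|\xi_\cJ|^2\right)\left(\tau^{-2}|\zeta_\cI|^2+|\zeta_\cJ|^2\right).
\]
By the Cauchy--Schwarz inequality, $\pi\geq1$. Before the move, the indices in $T$ contribute at most $(1+\delta)^2\alpha\beta|T|$ to $S$. Since the move is improving, \eqref{eq:delta} shows that $\pi<2$ for every new vector.

Consequently $\xi_\cJ$ and $\zeta_\cI$ cannot both be nonzero. If $\xi_\cJ=0$, then $\xi_\cI^\top\zeta_\cI=1$ and $|\xi_\cI|^2|\zeta_\cI|^2<2$, so $b'=\pm b_i$ for some $i\in T\cap\cI$. If $\zeta_\cI=0$, the same reasoning gives $c'=\pm c_j$ for some $j\in T\cap\cJ$, and $b'$ equals $\pm b_j$ plus an integer combination of the $b_i$ with $i\in T\cap\cI$. By linear independence no $i$ and no $j$ occurs twice. This proves the assertion about the move.

\emph{Number of moves.} Signs and order play no role. By induction and \eqref{eq:Sf}, every basis in the sequence is thus of the form $B(X)$ with $f(X)\leq f(X_0)$. The support of $Z$ implies $f(Z)\geq2(1-\delta)\|Z\|^2\geq\|Z\|^2$. Since $\sqrt f$ is a norm, each move satisfies
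\[
\|Z\|\leq\sqrt{f(X)}+\sqrt{f(X+Z)}\leq2\sqrt{f(X_0)}\leq\frac{2\sqrt2}N\|X_0\| .
\]
Changing $X_{ij}$ by $\pm1$ is a $2$-move, and it changes $f$ by $2\pm2(\mathcal AX)_{ij}$. At a $k$-reduced basis all entries of $\mathcal AX$ therefore lie in $[-1,1]$. Hence
\[
\|X\|\leq\frac m{2(1-\sigma)}=\frac14\|X_0\|
\]
at the end of the sequence, which requires at least $3N/(8\sqrt2)>N/4$ moves.

Finally, $1/(1-\sigma)=N^2+(N-1)^2$ is an integer. So $8^sN^4B(X_0)$ is an integer basis with entries $O(N^4)$, and we may take $N$ of order $2^{L/4}$.
\end{proof}

\section{Example}\label{sec:example}

We illustrate the two ingredients of Theorem~\ref{theo:ten}.

The first is the obstruction in dimension six. With $Q$ from \eqref{eq:Q}, the matrix $F=9I+4Q$ has the inverse $9I-4Q$, so its columns form a basis of $\Z^6$. Every basis vector and every dual vector has squared length $161$, and $|x_{ij}|=\frac{72}{161}<\frac12$ for all $i\neq j$. The algorithm therefore returns $F$ unchanged, with $S(F)=155526$. The standard basis of the same lattice has $S=6$.

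The second is the recursion \eqref{eq:core}, considered on its own. Take $N=10$, so that $h=\frac{99}{101}$, and let all entries of $W$ start at $100$. Update the two diagonal entries and the two off-diagonal entries alternately. The successive new values are
\[
98,\ 96,\ \ldots,\ 76,\ 74,\ 73,\ 72,\ \ldots,\ 26,\ 25,\ 25,
\]
and the recursion stops after $126$ steps with $x_{ij}=-\frac{50}{101}$. Subtracting $100$ from all four entries at once would give $W=0$ directly, but the algorithm changes only one entry at a time.

\section{Conclusion}

Seysen's algorithm is not a polynomial-time algorithm. From dimension ten on, its worst-case number of steps is exponential in the length of the input for every pivot rule, and no fixed enlargement of the moves gives a polynomial bound in all dimensions. Its output is guaranteed to be nearly orthogonal exactly in the dimensions $n\leq5$, and there the greedy rule needs only linearly many steps. We have not determined the running time for $6\leq n\leq9$, nor that of non-greedy rules for $3\leq n\leq5$.

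\appendix
\section{A covering lemma}

The following lemma was used in Proposition~\ref{prop:final}.

\begin{lemma}\label{lem:cover}
For every $n$ and $R$ there is an $M_0$ with the following property. For every lattice $\Lambda\subset\R^n$ and every $\eps>0$, the set
\[
\{S(B):\ B\text{ is a basis of }\Lambda,\ S(B)\leq R,\ \gamma(B)\leq\eps\}
\]
is covered by $M_0$ intervals of length $\eps$.
\end{lemma}

\begin{proof}
Permuting a basis changes neither $S$ nor $\gamma$. So it suffices to consider the set $\mathcal B$ of those bases in the statement which satisfy $|b_1|\leq\ldots\leq|b_n|$. We may assume that $\mathcal B$ is nonempty, and that $\eps$ is smaller than a constant depending on $n$ and $R$, because $S$ takes values in $[0,R]$. In Steps 1--3, implied constants depend only on $n$ and $R$.

\medskip
\emph{Step 1: Rescaling.} Let $\mu_1\leq\ldots\leq\mu_n$ be the successive minima of $\Lambda$, and let $B\in\mathcal B$. Clearly $|b_i|\geq\mu_i$. Among $i$ independent lattice vectors of length at most $\mu_i$, one has a nonzero integer inner product with some $c_l$, $l\geq i$. Hence $|c_l|\geq1/\mu_i$, and $|b_i|\leq|b_l|=w_l/|c_l|\leq\sqrt R\,\mu_i$. Thus
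\begin{equation}\label{eq:minima}
|b_i|\leq\sqrt R\,\mu_i,\qquad|c_i|\leq\sqrt R/\mu_i,\qquad m_{ij}\leq R\mu_i/\mu_j .
\end{equation}
For $B,B'\in\mathcal B$, the integer matrix $U:=B^{-1}B'$ has entries $U_{ij}=c_i^\top b_j'$, so
\begin{equation}\label{eq:U}
|U_{ij}|\leq R\mu_j/\mu_i .
\end{equation}

Put $D:=\diag(\mu_1,\ldots,\mu_n)$ and $\Gamma:=D^{-1}GD^{-1}$. By \eqref{eq:minima}, the eigenvalues of $\Gamma$ lie in $[(nR)^{-1},nR]$. Moreover, $S(B)=\sum_i\Gamma_{ii}(\Gamma^{-1})_{ii}$. For $i\neq j$ define
\[
z_{ij}(\Gamma):=\Gamma_{ij}(\Gamma^{-1})_{jj}-\Gamma_{ii}(\Gamma^{-1})_{ij}=-\frac{\mu_j}{\mu_i}m_{ij}y_{ij}.
\]
From \eqref{eq:basic} and \eqref{eq:minima} we obtain
\begin{equation}\label{eq:z}
z_{ij}(\Gamma)=O\left(\mu_i/\mu_j+\sqrt\eps\right).
\end{equation}

\medskip
\emph{Step 2: Almost block diagonal form.} Let $\kappa>R$ be a constant, to be fixed in Step 3. Split $\{1,\ldots,n\}$ into consecutive blocks by cutting after $l$ whenever $\mu_{l+1}>\kappa\mu_l$. By \eqref{eq:U}, every transition matrix $U$ is block upper triangular.

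Let $\Gamma_0$ be the block diagonal part of $\Gamma$, and put $\delta:=\kappa^{-1}+\sqrt\eps$. We show that
\begin{equation}\label{eq:offblock}
\Gamma-\Gamma_0=O(\delta).
\end{equation}
Consider a cut after $l$, with $\cI=\{1,\ldots,l\}$ and complement $\cJ$. The identity $\Gamma\Gamma^{-1}=I$ and the block inversion formula give
\[
-\sum_{i\in\cI,\,j\in\cJ}G_{ij}G^*_{ij}
=\tr\left(\Gamma_{\cI\cI}(\Gamma^{-1})_{\cI\cI}\right)-l
=\tr\left((\Gamma_{\cI\cI})^{-1}\Gamma_{\cI\cJ}(\Gamma^{-1})_{\cJ\cJ}\Gamma_{\cJ\cI}\right)
\geq\frac{\|\Gamma_{\cI\cJ}\|^2}{(nR)^2}.
\]
The left-hand side is $O(\delta^2)$ by \eqref{eq:basic} and \eqref{eq:minima}. This proves \eqref{eq:offblock}.

\medskip
\emph{Step 3: Comparison of two bases.} If $i$ lies in an earlier block than $j$, let $t_{ij}$ be the largest ratio $\mu_{i'}/\mu_{j'}$ with $i'$ in the block of $i$ and $j'$ in the block of $j$. Then
\begin{equation}\label{eq:t}
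\mu_i/\mu_j\leq t_{ij}\leq\kappa^{2n}\mu_i/\mu_j .
\end{equation}
For $t\geq0$ let $\cN_t$ be the set of integer matrices $I+Z$ in which $Z$ is supported on the positions with $t_{ij}\leq t$. This support condition is preserved when $Z$ is multiplied on either side by a block upper triangular matrix. Hence $\cN_t$ is a group.

Let $B,B'\in\mathcal B$ with $U=B^{-1}B'\in\cN_t$, and put $Y:=DUD^{-1}-I$. We claim that, if $\delta$ is small enough,
\begin{equation}\label{eq:rigid}
\|Y\|=O\left(t+\sqrt\eps\right),\qquad S(B')-S(B)=O\left(t^2+\eps\right).
\end{equation}
The rescaled Gram matrix of $B'$ is $\Gamma'=(I+Y)^\top\Gamma(I+Y)$. By \eqref{eq:U}, both $I+Y$ and its inverse are $O(1)$. Compare the strictly upper block triangular parts in
\[
\Gamma(I+Y)=(I+Y)^{-\top}\Gamma' .
\]
Using \eqref{eq:offblock} for $\Gamma$ and $\Gamma'$, we find $\Gamma_0Y=O(\delta)$, and so $Y=O(\delta)$.

Now apply Taylor's formula on the compact convex set of symmetric matrices with eigenvalues in $[(nR)^{-1},nR]$. In the linear term we replace $\Gamma$ by $\Gamma_0$, at a cost of $O(\delta\|Y\|)$. For $i$ in an earlier block than $j$ this gives
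\[
z_{ij}(\Gamma')-z_{ij}(\Gamma)=(\Gamma_0^{-1})_{jj}(\Gamma_0Y)_{ij}+(\Gamma_0)_{ii}(Y\Gamma_0^{-1})_{ij}+O(\delta\|Y\|).
\]
Multiply by $Y_{ij}$ and sum over the support of $Y$. The two main terms add up to
\[
\sum_j(\Gamma_0^{-1})_{jj}(Y^\top\Gamma_0Y)_{jj}+\sum_i(\Gamma_0)_{ii}(Y\Gamma_0^{-1}Y^\top)_{ii}\geq\frac{2\|Y\|^2}{(nR)^2}.
\]
We now fix $\kappa$ so large, and assume $\eps$ so small, that the error term absorbs at most half of this lower bound. By \eqref{eq:z} and \eqref{eq:t}, the sum on the left-hand side is $O((t+\sqrt\eps)\|Y\|)$. This proves the first estimate in \eqref{eq:rigid}. The second follows from \eqref{eq:z} and the expansion
\[
S(B')-S(B)=2\sum_{i,j}Y_{ij}z_{ij}(\Gamma)+O(\|Y\|^2).
\]

\medskip
\emph{Step 4: Counting.} The constant $\kappa$ now depends only on $n$ and $R$, so implied constants may depend on it. Let $t_1>\ldots>t_d$ be the distinct values of the $t_{ij}$, where $0\leq d<n^2$, and put $t_{d+1}:=0$. Call $B,B'\in\mathcal B$ \emph{$l$-equivalent} if $B^{-1}B'\in\cN_{t_l}$.

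Fix $B\in\mathcal B$. By \eqref{eq:U}, there are $O(1)$ possibilities for the diagonal blocks of $B^{-1}B'$. Bases with the same diagonal blocks are $1$-equivalent. So there are $O(1)$ classes for $l=1$.

Next suppose that $t_l\geq\sqrt\eps$, and fix a representative $B$ of an $l$-class. For $B'$ in this class, \eqref{eq:t} and \eqref{eq:rigid} show that the entries of $U'=B^{-1}B'$ at the positions with $t_{ij}=t_l$ are integers of size $O(1)$. If two such matrices $U',U''$ agree at these positions, then
\[
(U')^{-1}U''=I+(U')^{-1}(U''-U')\in\cN_{t_{l+1}} .
\]
Hence each $l$-class splits into $O(1)$ classes for $l+1$.

Let $l\leq d+1$ be the first index with $t_l<\sqrt\eps$. We have shown that $\mathcal B$ consists of $O(1)$ classes for this $l$. By \eqref{eq:rigid}, $S$ varies by $O(\eps)$ on each of them. This proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akh03}
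A.~Akhavi.
The optimal LLL algorithm is still polynomial in fixed dimension.
\emph{Theoret. Comput. Sci.} 297 (2003), 3--23.

\bibitem{Els85}
V.~Elser.
Indexing problems in quasicrystal diffraction.
\emph{Phys. Rev. B} 32 (1985), 4892--4898.

\bibitem{HL90}
J.~H{\aa}stad and J.~C. Lagarias.
Simultaneously good bases of a lattice and its reciprocal lattice.
\emph{Math. Ann.} 287 (1990), 163--174.

\bibitem{LaM91}
B.~A. LaMacchia.
\emph{Basis Reduction Algorithms and Subset Sum Problems}.
Master's thesis, Massachusetts Institute of Technology, 1991.

\bibitem{LLL82}
A.~K. Lenstra, H.~W. Lenstra, Jr., and L.~Lov\'asz.
Factoring polynomials with rational coefficients.
\emph{Math. Ann.} 261 (1982), 515--534.

\bibitem{vLS66}
J.~H. van Lint and J.~J. Seidel.
Equilateral point sets in elliptic geometry.
\emph{Indag. Math.} 28 (1966), 335--348.

\bibitem{Maz10}
G.~Maze.
Some inequalities related to the Seysen measure of a lattice.
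\emph{Linear Algebra Appl.} 433 (2010), 1659--1665.

\bibitem{NS09}
P.~Q. Nguyen and D.~Stehl\'e.
Low-dimensional lattice basis reduction revisited.
\emph{ACM Trans. Algorithms} 5 (2009), Article 46.

\bibitem{SMH07}
D.~Seethaler, G.~Matz, and F.~Hlawatsch.
Low-complexity MIMO data detection using Seysen's lattice reduction algorithm.
In \emph{Proc. IEEE ICASSP}, 2007.

\bibitem{Sem01}
I.~Semaev.
A 3-dimensional lattice reduction algorithm.
In \emph{Cryptography and Lattices}, Lecture Notes in Comput. Sci. 2146, Springer, 2001, 181--193.

\bibitem{Sey93}
M.~Seysen.
Simultaneous reduction of a lattice basis and its reciprocal basis.
\emph{Combinatorica} 13 (1993), 363--376.

\bibitem{WSJM11}
D.~W\"ubben, D.~Seethaler, J.~Jald\'en, and G.~Matz.
Lattice reduction.
\emph{IEEE Signal Process. Mag.} 28(3) (2011), 70--91.

\bibitem{ZAM10}
W.~Zhang, F.~Arnold, and X.~Ma.
An analysis of Seysen's lattice reduction algorithm.
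\emph{Signal Process.} 90 (2010), 2573--2577.

\end{thebibliography}

\end{document}
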